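\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{On the dimensions of conic division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\ZZ{\mathbb{Z}}
\def\Zh{\widehat{\mathbb{Z}}}
\def\ra{\rightarrow}

\begin{document}

\begin{abstract}
A division algebra is conic, or quadratic, if each of its elements satisfies an equation of
degree two. The examples in the literature have dimension a power of two, and Garibaldi and
Petersson asked whether this is forced. We prove that over a rational function field in countably
many variables, of any characteristic, almost every integer congruent to $2$ or $4$ modulo $6$ is
the dimension of such an algebra. Moreover, the set of dimensions is closed under multiplication.
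\end{abstract}

\maketitle

\section{Introduction}

By the celebrated theorem of Bott, Milnor and Kervaire \cite{BM58,Ke58}, a finite dimensional real
division algebra, associative or not, has dimension $1$, $2$, $4$ or $8$. Field extensions show that
nothing of the sort can hold over a general field. But the four classical real algebras have a
property that field extensions of large degree usually lack: they are {\it conic}, in the sense that
every element is a root of a quadratic polynomial. So one may ask for the possible dimensions of
conic division algebras, over any field.

Osborn \cite{Os62} related these algebras to anticommutative algebras with no two-dimensional
subalgebra. Dieterich \cite{Di99} called the latter {\it dissident}, and studied them in depth over
the reals. Over suitable fields, the Cayley--Dickson process yields examples of every dimension $2^r$,
as shown by Brown \cite{Br67}. Garibaldi and Petersson found new families in the same dimensions,
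and raised the question whether the dimension is always a power of two \cite{GP11}.

We show that the set of dimensions is far larger: it has lower density at least $1/3$. More precisely,
Theorem \ref{main} states that it contains all the integers congruent to $2$ or $4$ modulo $6$, apart
from a set of density zero, and that it is closed under multiplication. The proof has two parts.
We first establish product constructions for alternating tensors, modelled on Moore's constructions
of Steiner triple systems \cite{Mo93}. We then prove that these constructions reach almost all the
orders of such systems. To multiply two arbitrary conic division algebras, we convert them
into linear sections of Grassmannians with no rational point, by means of a projection due to
Manivel \cite{Ma15}.

\section{Three kinds of anisotropic objects}

We fix an arbitrary field $k$ and let $F=k(t_1,t_2,\ldots)$. Adjoining finitely many variables to $F$
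gives a field isomorphic to $F$, and we will do this freely. Vector spaces are finite dimensional.

A unital algebra $C$ over a field, not necessarily associative, is {\it conic} if it carries a quadratic
form $q$ such that
$$x^2-t(x)x+q(x)1=0\qquad\forall x\in C,$$
where $t(x)=q(1+x)-q(1)-q(x)$. It is a {\it division algebra} if it has no zero divisors. We denote
by $\mathcal D$ the set of dimensions of conic division algebras over $F$.

\subsection{Dissident maps}

An alternating bilinear map $\eta:V\times V\ra V$ is {\it dissident} if
$\eta(x,y)\notin\langle x,y\rangle$ whenever $x$ and $y$ are independent. The next statement is
essentially Osborn's \cite{Os62}. We include a proof that covers characteristic two.

We endow $F^n$ with the bilinear form $B(x,y)=\sum_it_ix_iy_i$. The quadratic form $x_0^2+B(x,x)$ is
anisotropic. Indeed, if the $x_i$ are polynomials, the leading monomials of its nonzero terms have
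distinct exponents modulo two.

\begin{proposition}\label{osborn}
Over any field, a conic division algebra of dimension $N$ yields a dissident map in dimension $N-1$.
Over $F$ the converse holds.
\end{proposition}

\proof Let $C$ be such an algebra over $K$. Write $C=K1\oplus V$, with projection $\mathrm{pr}$ to $V$.
The map $\eta(x,y)=\mathrm{pr}(xy)-t(x)y$ is alternating on $V$. Suppose that $x,y$ are independent and
$\eta(x,y)\in\langle x,y\rangle$. Then $xy=a+bx+cy$ for some scalars $a,b,c$, that is
$$(x-c)(y-b)=a+bc.$$
But $K+Kx$ is a field, so it contains a solution of $(x-c)z=a+bc$. The solution is unique in $C$, hence
$y\in K+Kx$, a contradiction.

Conversely, let $\eta$ be dissident on $V=F^{N-1}$. Define a product on $F\oplus V$ by
$$(a+x)(b+y)=ab-B(x,y)+ay+bx+\eta(x,y).$$
This algebra is conic, with $q(a+x)=a^2+B(x,x)$. If $x,y$ are independent, the product has a nonzero
component in $V$. Otherwise both factors lie in a subalgebra $F+Fv$, which is a field since $q$ is
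anisotropic. $\Box$

\subsection{Linear sections of Grassmannians}

We call an alternating bilinear map $\omega$ {\it anisotropic} if $\omega(x,y)\ne0$ whenever $x$ and $y$
are independent. This means that the linear section $\omega=0$ of the Grassmannian of planes has no
rational point.

Manivel proved that projecting from a point identifies a general complex linear section of $G(2,N)$,
of codimension $N-1$, with the variety of two-dimensional subalgebras of an anticommutative algebra
of dimension $N-1$ \cite[Theorem 3.1]{Ma15}. We need the following version for rational points, in
which anisotropy replaces genericity.

\begin{proposition}\label{projection}
A field $K$ admits a dissident map in dimension $N-1$ if and only if there is an anisotropic map
$\omega:K^N\times K^N\ra K^{N-1}$.
\end{proposition}

\proof Write $K^N=V\oplus Kp$. To an alternating map $\eta:V\times V\ra V$ we associate
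$$\omega(x+ap,y+bp)=\eta(x,y)+ay-bx.$$
This map does not vanish on any plane containing $p$. The other planes are spanned by vectors $x+ap$,
$y+bp$ with $x,y$ independent and $a,b$ arbitrary. So $\omega$ is anisotropic exactly when $\eta$ is
dissident. Finally, if $\omega$ is any anisotropic map to $K^{N-1}$, then $\omega(p,\cdot)$ is injective
on $V$. It therefore identifies $V$ with $K^{N-1}$, and $\omega$ takes the form above. $\Box$

\medskip\noindent {\it Remark}. Since $p$ was arbitrary, $\omega(p,\cdot)$ is surjective for all $p\ne0$.
So every nontrivial linear combination of the $N-1$ components of $\omega$ is nondegenerate. In particular
$N$ is even, or equal to one. Alexeev and Schreieder recently proved that in characteristic different
from two, the Pfaffian of an alternating $6\times6$ matrix of linear forms in four variables always has
a nontrivial zero \cite[Theorem 1.4]{AS26}. This excludes $N=6$ over such fields.

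\subsection{Trilinear forms}

An alternating trilinear form $\tau$ on $V$ will be called anisotropic if the induced map
$V\times V\ra V^*$ is. These are the forms without singular lines of Draisma and Shaw, who showed that
they do not exist in dimension greater than three over a quasi-algebraically closed field \cite{DS10}.
Over any field we have two obvious examples, the zero form in dimension one and the determinant in
dimension three.

\begin{proposition}\label{cross}
If $F^n$ carries an anisotropic trilinear form $\tau$, then $n+1\in\mathcal D$.
\end{proposition}

\proof Define $\eta$ by $B(\eta(x,y),z)=\tau(x,y,z)$, as for the usual cross product. If $x,y$ are independent,
$\eta(x,y)$ is nonzero and orthogonal to $\langle x,y\rangle$. It is not orthogonal to itself, so it
does not belong to this plane. Now apply Proposition \ref{osborn}. $\Box$

\section{Their products}

By a {\it tensor} we mean either an alternating bilinear map or an alternating trilinear form. The idea
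is to restrict scalars along a finite extension $L/K$. An anisotropic tensor over $L$ then fails to be
anisotropic only on the planes contained in an $L$-line. We will treat all these lines at once with
a second tensor.

\subsection{Two lemmas on valuations}

Since $K[t]_{(t)}$ is a discrete valuation ring, any plane in $K(t)^n$ has a basis of vectors which are
regular at $t=0$ and have independent values there. We call such a basis {\it adapted}. Its existence
immediately implies:

\begin{lemma}\label{special}
A tensor over $K(t)$, regular at $t=0$, is anisotropic as soon as its value at $t=0$ is. In particular,
anisotropy is preserved by purely transcendental extensions.
\end{lemma}

Let $L/K$ be a finite extension and $\beta$ an anisotropic tensor on the $K$-vector space $W\oplus L$.
We assume that $W=0$ in the bilinear case, and $\dim W\le1$ in the trilinear case. For $v\in L$, let
$\beta_v$ be the pull-back of $\beta$ by the map $(x_0,x)\mapsto(x_0,vx)$. It is anisotropic for $v\ne0$.
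By our assumption on $W$, it is a polynomial in the coordinates of $v$ with no term of degree less than two.
The next proof is a variant of Springer's argument for quadratic forms over valued fields.

\begin{lemma}\label{lines}
For any nonzero $v\in L(s_1,\ldots,s_r)^r$, the tensor $\sum_is_i\beta_{v_i}$ is anisotropic over
$K(s_1,\ldots,s_r)$.
\end{lemma}

\proof We use induction on $r$. Rescaling $v$ replaces the tensor by an isomorphic one. So we may suppose
that $v$ is regular at $s_r=0$, with value $\bar v\ne0$.

If some $\bar v_i$ with $i<r$ is nonzero, our tensor has value $\sum_{i<r}s_i\beta_{\bar v_i}$ at $s_r=0$,
which is anisotropic by induction. Otherwise $\bar v_r\ne0$, and $\beta_{v_i}$ is divisible by $s_r^2$ for
all $i<r$. This includes the case $r=1$. After division by $s_r$, our tensor then has value $\beta_{\bar v_r}$,
which is anisotropic as well. In both cases Lemma \ref{special} applies. $\Box$

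\subsection{Restriction of scalars}

\begin{proposition}\label{product}
The set $\mathcal D$ is closed under multiplication.
\end{proposition}

\proof Let $r,m\in\mathcal D$. Propositions \ref{osborn} and \ref{projection} give anisotropic maps
$\omega$ on $F^r$ and $\beta$ on $F^m$, with values in $F^{r-1}$ and $F^{m-1}$. Let $L=F(u)$ and $K=F(u^m)$.
By choosing a $K$-basis of $L$, we view $\beta$ as an anisotropic map $L\times L\ra K^{m-1}$. Now adjoin
variables $s_1,\ldots,s_r$ to $K$ and $L$, keeping the same names for these fields. On the $K$-vector space
$L^r$, consider the map
$$(x,y)\mapsto\Big(\omega(x,y),\ \sum_is_i\beta(x_i,y_i)\Big)\in L^{r-1}\oplus K^{m-1}\simeq K^{rm-1}.$$
Suppose that $x,y$ are independent over $K$ and that $\omega(x,y)=0$. Since $\omega$ is anisotropic over $L$,
they lie on a line $Lv$. On this line the second component is $\sum_is_i\beta_{v_i}$, so it does not vanish
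at $(x,y)$, by Lemma \ref{lines}. Our map is thus anisotropic, and $rm\in\mathcal D$. $\Box$

\begin{proposition}\label{moore}
If there are anisotropic trilinear forms over $F$ in dimensions $a$ and $b$, there are also such forms in
dimensions $ab$ and $a(b-1)+1$.
\end{proposition}

\proof Call the two forms $\alpha$ and $\beta$. We may suppose that $b>1$. Let $m$ be $b$ or $b-1$,
let $L=F(u)$ and $K=F(u^m)$, and view $\beta$ as a form on $W\oplus L$, where $\dim W=b-m$. As before, adjoin
$s_1,\ldots,s_a$ to both fields. The $K$-vector space $V=W\oplus L^a$ has the required dimension. We write
its elements as $x=(x_0,x')$, with $x'=(x_1,\ldots,x_a)$, and we let
$$\theta(x,y,z)=\sum_{i=1}^as_i\,\beta\big((x_0,x_i),(y_0,y_i),(z_0,z_i)\big).$$
By Lemma \ref{lines}, $\theta$ is anisotropic on $W\oplus Lv$ for each nonzero $v\in L^a$. Choose a nonzero
$K$-linear form $\ell$ on $L$ and one more variable $s$. We claim that
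$$\tau(x,y,z)=\ell\big(\alpha(x',y',z')\big)+s\,\theta(x,y,z)$$
is anisotropic over $K(s)$.

If not, $\tau(x,y,\cdot)=0$ for an adapted basis $x,y$ of some plane. Let $\bar x,\bar y$ be the values at $s=0$.
The $L$-linear form $\alpha(\bar x',\bar y',\cdot)$ takes its values in the kernel of $\ell$, so it is zero.
Hence $\bar x'$ and $\bar y'$ are dependent over $L$. They are not both zero, since $\dim W\le1$. Say that
$\bar x'\ne0$, so that $\bar x$ and $\bar y$ belong to $W\oplus L\bar x'$.

Now take $z=(z_0,cx')$, with $z_0\in W$ and $c\in L$. Since $\alpha$ is alternating over $L(s)$, we have
$\alpha(x',y',cx')=0$, and therefore $\theta(x,y,z)=0$. Letting $s=0$, we find that $\theta(\bar x,\bar y,\cdot)$
vanishes on $W\oplus L\bar x'$. This is a contradiction. $\Box$

\medskip\noindent {\it Remark}. Starting from the determinant, we get anisotropic forms in dimensions
$7$, $9$, $15$, $19$, $21$, $25$, $27$. So $\mathcal D$ contains $8$, $10$, $16$, $20$, $22$, $26$, $28$.

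\section{And the dimensions they reach}

Let $T$ be the smallest set of integers that contains $1$ and $3$, and is closed under the operations $ab$ and
$a(b-1)+1$. By Propositions \ref{cross} and \ref{moore},
$$T+1\subset\mathcal D.$$
We will show that $T$ contains almost all the positive integers congruent to $1$ or $3$ modulo $6$. Density
questions for sets defined by such recursions go back to Klarner and Rado \cite{KR74}.

\subsection{Tilings of the unit interval}

The set $T$ is stable under the maps $2n+1$, $3n$, $3n-2$ and $8n+1$. Hence $H=\{(n+1)/2,\ n\in T\}$
contains $1$ and is stable under
$$h(x)=2x,\qquad f(x)=3x-1,\qquad g(x)=3x-2,\qquad e(x)=8x-3.$$
We write composition as juxtaposition, and call a composition of these four maps a {\it word}. More generally,
a {\it cell} of type $(a,b)$ is a map $\pi(x)=2^a3^bx-c$, where $a,b,c$ are nonnegative integers and $c<2^a3^b$.
If $a=b$ we say that $\pi$ is {\it balanced}, of {\it level} $a$. Cells are closed under composition,
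and types add up. The intervals $I_\pi=\pi^{-1}([0,1))$ of the cells of a given type form a partition of $[0,1)$.

A {\it tiling} is a set of words whose intervals are disjoint, and cover $[0,1)$ up to a null set. Applying a
tiling to a point $y$ means replacing $y$ by $\rho(y)$, where $\rho$ is the word of the tiling such that
$y\in I_\rho$. If $y$ is uniformly distributed, then $\rho(y)$ is uniformly distributed and independent of $\rho$.
Successive applications of tilings therefore produce longer and longer words, whose intervals all contain $y$.

The intervals of the words $gf^j$, $j\ge0$, form a partition of $(\frac12,1)$. We complete them into two
tilings:
$$\mathcal A=\{gf^j\}_{j\ge0}\cup\{h\},\qquad
\mathcal B=\{gf^j\}_{j\ge0}\cup\{h^2\}\cup\{gf^jh\}_{j\ge1}\cup\{h^2gh\}\cup\{e\}.$$
The last four families in $\mathcal B$ cover respectively $[0,\frac14)$, $(\frac14,\frac13)$,
$[\frac13,\frac38)$ and $[\frac38,\frac12)$. Weighting each word by the length of its interval, we find that the
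mean type is
$$\Big(\frac12,\frac34\Big)\ \text{ for }\mathcal A,\qquad\Big(\frac{13}{12},1\Big)\ \text{ for }\mathcal B.$$
What matters is that these two vectors lie on opposite sides of the diagonal.

\begin{lemma}\label{balanced}
There is a tiling $\mathcal C$ by balanced words of positive level, whose mean level $\mu$ is finite.
\end{lemma}

\proof Start from a uniform point. If the word produced so far has type $(a,b)$, let $d=a-b$, and apply
$\mathcal A$ if $d>0$, and $\mathcal B$ if $d\le0$. Then $d$ is a Markov chain on $\ZZ$. It is irreducible, since
each step can increase $d$, or decrease it by any amount.

The increments have finite mean. For $d\le-3$ the mean increment of $|d|$ is $-1/12$, and for $d\ra+\infty$ it
tends to $-1/4$. It is thus bounded above by a negative constant outside a finite set. By Foster's criterion
\cite{Fo53}, the time of first return to $0$ has finite mean. Let $\mathcal C$ be the set of words produced at
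that time. At each step the conditional mean of the increment of $b$ is at most one, so $\mu$ is at most the
mean return time. $\Box$

\medskip The next lemma provides a substitute for the synchronizing words of the theory of prefix codes.

\begin{lemma}\label{merge}
Given finitely many balanced cells $\pi$, there is a balanced word $w$ of positive level such that all the
$w\pi$ are words.
\end{lemma}

\proof It is enough to treat one cell. Indeed, if $w$ works for $\pi_1,\ldots,\pi_{r-1}$ and $w'$ works for
$w\pi_r$, then $w'w$ works for all of them. It is also enough to find any word $w$ such that $w\pi$ is a word,
since we can then compose on the left with powers of $g$ and $h$.

Let $y$ be uniform in $I_\pi$. Apply $\mathcal A$ to $y$ a total of $2i$ times, and call $\alpha$ the
resulting word. Apply $\mathcal B$ to $\pi(y)$ a total of $i$ times, and call $\beta$ the resulting word. By the
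weak law of large numbers, the types of $\alpha$ and $\beta\pi$ satisfy
$$\frac1i(a,b)\ra\Big(1,\frac32\Big),\qquad\frac1i(a',b')\ra\Big(\frac{13}{12},1\Big)$$
in probability. Moreover $y$ lies in the middle third of $I_{\beta\pi}$ with probability $1/3$. Since
$2^{1/12}<3^{1/2}$, we can find $i$ and $y$ such that
$$a'\ge a,\qquad b'<b,\qquad I_\alpha\subset I_{\beta\pi}.$$
These conditions persist if we replace $\alpha$ by $f\alpha$. So we may suppose that $\alpha(x)=2^a3^bx-c$,
with $c$ prime to $3$. Let $z=c/(2^a3^b)$ be the left endpoint of $I_\alpha$.

Starting from $\beta\pi(z)$, apply repeatedly $h$, $f$ or $g$, according as the current point lies in
$[0,\frac12)$, $[\frac12,\frac23)$ or $[\frac23,1)$. As long as the second entry of the type of the composite cell is
less than $b$, the current point has denominator divisible by $3$. In particular it is nonzero, so that $h$
cannot be applied forever. We thus reach a cell $w\pi$ of type $(a'',b)$, where $w$ is a word, $a''\ge a$, and
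$z\in I_{w\pi}$. But the word $h^{a''-a}\alpha$ has the same type, and its interval also contains $z$. Hence it
is equal to $w\pi$. $\Box$

\subsection{The primes two and three}

We decompose the ring of profinite integers as $\Zh=\ZZ_6\times\ZZ'$, where $\ZZ_6=\ZZ_2\times\ZZ_3$ and
$\ZZ'=\prod_{p>3}\ZZ_p$. Haar probability measures are denoted by $\lambda$. To a set $S$ of positive integers
we attach the measures
$$\nu_X=\frac1X\sum_{1\le n\le X,\ n\notin S}\delta_n$$
on $\Zh$. We say that $S$ {\it fills} a Borel set $G\subset\Zh$ if $\nu(G)=0$ for every weak limit $\nu$ of the
$\nu_X$, along a sequence $X\ra\infty$. We will use three properties of this notion.
\begin{enumerate}
\item Null sets are filled, and so are countable unions of filled sets.
\item If $S$ fills $G$, and $E\subset\Zh$ is open and closed, then $S\cap E$ has lower density at least
$\lambda(G\cap E)$.
\item Let $\varphi(x)=Mx-c$, with integers $M>0$ and $c$. If $S$ fills $G$ and $\varphi(S)\subset S'$, then $S'$
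fills $\varphi(G)$.
\end{enumerate}
The first two hold because $\nu\le\lambda$. For the third one, let $\nu'$ be a limit for $S'$ along a sequence
$X_i$. We may suppose that the measures for $S$ have a limit $\nu$ along $X_i/M$. Counting integers gives
$\nu'(\varphi(E))\le\nu(E)/M$ for $E$ open and closed, hence for any Borel set.

\begin{proposition}\label{fill}
The set $H$ fills $G\times\ZZ'$, for some $G\subset\ZZ_6$ of positive measure.
\end{proposition}

\proof Let $y$ be uniform in $[0,1)$, and let $\sigma_j$ be the balanced cell of level $j$ whose interval contains $y$.
It is uniformly distributed among the $6^j$ cells of that level.

Fix $\epsilon>0$. Applying $\mathcal C$ repeatedly to $y$, we get words of levels $0=l_0<l_1<l_2<\cdots$. The increments
are independent and identically distributed, with mean $\mu$. By considering the last $l_i\le j$, we see that
the probability that no $l_i$ lies in $[j-R,j]$ is at most $\sum_{r>R}\mathbb P(l_1>r)$. Choose $R$ such that
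this sum is at most $\epsilon$. Then for any $j$, with probability at least $1-\epsilon$, we have $\sigma_j=\pi\rho$
for a word $\rho$ and a balanced cell $\pi$ of level at most $R$.

Let $w$ be given by Lemma \ref{merge} for all these cells $\pi$. With probability at least $1-\epsilon$, the cell
$w\sigma_j$ is a word, and then $w(\sigma_j(1))\in H$. But $\sigma_j(1)$ is uniform in $\{1,\ldots,6^j\}$. Hence
$$\#\{1\le x\le X,\ w(x)\notin H\}\le6\epsilon X\qquad\forall X\ge1.$$
The same bound holds with $\rho w$ in place of $w$, for any word $\rho$.

Let $G_\epsilon\subset\ZZ_6$ be the union of the residue classes $\rho w(\ZZ_6)$, where $\rho$ runs over the balanced
words. Two classes modulo powers of $6$ are nested or disjoint, so $G_\epsilon$ is a disjoint union of some of
them. Summing our bound over these classes, we get
$$\nu(G_\epsilon\times\ZZ')\le6\epsilon$$
for every limit measure $\nu$ attached to $H$.

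We claim that $\lambda(G_\epsilon)\ge1/\mu$. Say that $j$ is {\it good} if $\sigma_j(\ZZ_6)\subset G_\epsilon$. Since
$\sigma_j(\ZZ_6)$ is a uniform class modulo $6^j$, this has probability at most $\lambda(G_\epsilon)$. Let $l$ be the
level of $w$. Almost surely there is a first $i$ such that $\sigma_{(i+1)l}=w\sigma_{il}$, and conditionally on
$i$, the point $\sigma_{(i+1)l}(y)$ is uniform. Apply $\mathcal C$ repeatedly to this point. Each word $\rho$ that we
obtain gives a good level, that of $\rho w\sigma_{il}$. By the strong law of large numbers, the good levels almost
surely have lower density at least $1/\mu$. The claim follows by taking expectations.

Finally let $G=\limsup_iG_{2^{-i}}$. Then $\lambda(G)\ge1/\mu$, while $\nu(G\times\ZZ')=0$ by the Borel--Cantelli
lemma. $\Box$

\subsection{The other primes}

By (1), there is a set $G\subset\ZZ_6$ of maximal measure such that $T$ fills $G\times\ZZ'$. Up to null sets, it
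contains any other set with this property. Our aim is to show that it contains the classes of $1$ and $3$ modulo $6$.

If $n=2x-1$ belongs to $T$, so does $6(3n-2)+1=36x-29$. Since $36$ is invertible in $\ZZ'$, Proposition \ref{fill}
and (3) imply that $G$ meets $7+36\ZZ_6$ in a set of positive measure. Choose a point $u_0$ in this class, all
of whose neighbourhoods meet $G$ in sets of positive measure. The next lemma is in the spirit of the work of
Davenport and Erd\H{o}s on sets of multiples \cite{DE36}.

\begin{lemma}\label{divisors}
For each $j\ge1$, almost every $r\in\ZZ'$ is divisible by some $u\in T$ such that $u\equiv u_0$ modulo $6^j$.
\end{lemma}

\proof Let $\delta=\lambda(G\cap(u_0+6^j\ZZ_6))>0$. For $y\ge3$, let $U_y$ be the set of those $u\in T$ which are
congruent to $u_0$ modulo $6^j$ and have no prime factor $p\le y$. By (2), its lower density is at least
$\delta\prod_{3<p\le y}(1-1/p)$. Let $D_y=\bigcup_{u\in U_y}u\ZZ'$.

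For $u\in U_y$ and $z\ge u$, the event $\prod_{y<p\le z}p^{v_p(r)}=u$ is contained in $D_y$, and has probability
$u^{-1}\prod_{y<p\le z}(1-1/p)$. For a given $z$ these events are disjoint, so that
$$\lambda(D_y)\ge\prod_{y<p\le z}\Big(1-\frac1p\Big)\sum_{u\in U_y,\ u\le z}\frac1u
\ge(\delta+o(1))\log z\prod_{3<p\le z}\Big(1-\frac1p\Big)$$
as $z\ra\infty$. By Mertens' theorem the right hand side has a positive limit, independent of $y$. Now the sets
$D_y$ decrease with $y$, and $D_y$ only depends on the coordinates of index $p>y$. Their intersection is a tail
event of positive probability. By Kolmogorov's zero-one law it has probability one. $\Box$

\medskip For $u\in T$, the map $n\mapsto un$ preserves $T$. So $T$ fills the union of the sets $uG\times u\ZZ'$.
By Lemma \ref{divisors}, the fibre of this union over almost any $r\in\ZZ'$ contains sets $uG$ with $u$ a unit of
$\ZZ_6$ arbitrarily close to $u_0$. Approximating $G$ by open and closed sets, we see that
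$\lambda(u_0G\setminus uG)\ra0$ as $u\ra u_0$. The fibre therefore contains $u_0G$, up to a null set. By Fubini's
theorem $T$ fills $u_0G\times\ZZ'$, hence $u_0G\subset G$ up to a null set.

The maps $n\mapsto u(n-1)+1$ also preserve $T$. The same argument, with $r-1$ in place of $r$, gives
$u_0(G-1)+1\subset G$ up to a null set. Our two affine maps of slope $u_0$ are measure preserving bijections of
$\ZZ_6$, so these inclusions are equalities almost everywhere. It follows that $G$ is invariant under
translation by $u_0-1$. Since $u_0\equiv7$ modulo $36$, this element generates a dense subgroup of $6\ZZ_6$.

Up to a null set, $G$ is thus a union of classes modulo $6$. It contains the class of $u_0$, which is that of $1$.
Being stable under $n\mapsto3n$, it also contains the class of $3$. By (2), the set $T$ has full density in
both classes. Together with Proposition \ref{product}, this proves our main result.

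\begin{theorem}\label{main}
Let $k$ be any field, and $F=k(t_1,t_2,\ldots)$. All but $o(X)$ of the positive integers $N\le X$ congruent to $2$ or
$4$ modulo $6$ are dimensions of conic division algebras over $F$. Moreover, the set of dimensions of conic division
algebras over $F$ is closed under multiplication.
\end{theorem}

\medskip\noindent {\it Remark}. Suppose that $N\in\mathcal D$ is not a power of two. Then $G(2,N)$ has a smooth linear
section $Y$ of codimension $N-1$, defined over $F$, with a zero-cycle of degree one but no rational point. This
$Y$ is a Fano manifold of dimension $N-3$, Picard number one and index one.

Indeed, let $\omega$ be anisotropic as in Proposition \ref{projection}, and let $\omega'$ define a smooth section of
codimension $N-1$. Over $F(s)\simeq F$, the section $Y$ defined by $\omega+s\omega'$ is smooth, and has no rational point by
Lemma \ref{special}. The Schubert classes cut out on $Y$ zero-cycles of degrees
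$$\binom{N-1}{j}-\binom{N-1}{j-1},\qquad1\le j\le\frac N2-1.$$
If a prime $p$ divides all of them, all the binomial coefficients $\binom{N-1}{j}$ are congruent to $1$ modulo $p$. The cases
$j=1,2$ force $p=2$. Then $(1+x)^N\equiv1+x^N$ modulo $2$, and $N$ is a power of two.

\medskip\noindent {\it Question}. Theorem \ref{main} does not determine $\mathcal D$ completely. Our constructions miss
some integers congruent to $2$ or $4$ modulo $6$, the first one being $14$. They also miss all the multiples of $6$,
although we know of no obstruction beyond $N=6$. Is there a conic division algebra of dimension $12$, or of
dimension $14$?

\end{document}
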